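\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Sch}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Affine Sections of the Bers Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Bers embedding places the Teichm\"uller space of a Fuchsian group inside the set of Schwarzian derivatives of schlicht functions. By Grunsky's inequalities, every section of this set by a finite-dimensional complex affine subspace is polynomially convex.

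We prove the converse. Every polynomially convex compact subset of $\C^n$ is exactly such a section, and at the same time a section of the closure of the universal Teichm\"uller space. The same holds for a large class of Riemann surfaces of infinite area. Up to an arbitrarily small error, the set is a section of the Bers embedding of every surface of infinite area, and of every closed surface of large genus with systole bounded below.

The paper ends with some open questions.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Bers embedding identifies the Teichm\"uller space of a Fuchsian group $G$ with a bounded domain $T(G)$ in the Banach space $B(G)$ of bounded quadratic differentials. This domain lies in the closed set $\Sch(G)$ of those differentials which are Schwarzian derivatives of schlicht functions. It is an old problem to say what these two sets look like. The problem also stands behind Buss's work on higher Bers maps \cite{Bu}, which points out that the geometry of $T(G)$ is only partly understood and asks for systematic criteria for schlichtness.

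One general restriction has been known since the work of Zhuravlev \cite{Zh} and Shiga \cite{Sh}: Grunsky's inequalities force polynomial convexity. Several stronger kinds of convexity have since been ruled out (see Section \ref{shape}). We show that for affine sections polynomial convexity is the only restriction. All Fuchsian groups in this paper are torsion free. The systole of $G$ is the infimum of the lengths of the closed geodesics on $\D/G$.

\begin{thm}\label{main1}
Let $G$ be trivial, or of the second kind, or of infinite coarea and positive systole. A nonempty compact set $K\subset\C^n$ is polynomially convex if and only if there is an injective complex affine map $\Phi:\C^n\to B(G)$ with
$$K=\Phi^{-1}(\Sch(G))=\Phi^{-1}\big(\overline{T(G)}\big).$$
\end{thm}

The closure is taken in the norm topology. For example, there are $\phi$ and $\psi$ such that $S_f=\phi+t\psi$ has a schlicht solution precisely when $t$ lies in the Mandelbrot set. Any other compact plane set with connected complement can be prescribed instead. The full statement, Theorem \ref{exact}, allows more groups and sections of infinite dimension.

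The second result covers all infinite-dimensional Teichm\"uller spaces, and finite-dimensional ones as well.

\begin{thm}\label{main2}
Let $K\subset\C^n$ be nonempty, compact and polynomially convex, and let $U\supset K$ be open. There is an injective complex affine map $\Phi:\C^n\to B(G)$ with
$$K\subset\Phi^{-1}(T(G))\subset\Phi^{-1}(\Sch(G))\subset U$$
in each of the following cases:
\begin{itemize}
\item[(i)] $G$ has infinite coarea;
\item[(ii)] $G$ has finite coarea and systole at least $\eps>0$, and $\dim T(G)$ exceeds a number depending only on $K$, $U$ and $\eps$.
\end{itemize}
\end{thm}

The proofs take place near a cusp on the Bers boundary. Section \ref{prelim} contains the background and a criterion for quasiconformal extendability. In Section \ref{cusps} we construct cusps near which finitely many holonomy traces nearly decide whether a differential lies in $T(G)$. In Section \ref{jets} we prove that, on a surface of infinite area, the restrictions of these traces to affine subspaces have arbitrary Taylor polynomials (Thm.~\ref{jetthm}). Section \ref{sections} combines the two facts, proves the theorems and lists what remains open.

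\section{The Bers Embedding and Schlicht Functions}\label{prelim}
The first two subsections recall known material. We write $\dist$ for the hyperbolic distance of curvature $-1$ on the unit disc $\D$ and on $X=\D/G$.

\subsection{The Schlicht Model}
For $\phi$ holomorphic on $\D$ put
$$|\phi|_*(\zeta)=(1-|\zeta|^2)^2|\phi(\zeta)|,\qquad \|\phi\|=\sup|\phi|_*,$$
and let $B$ be the space on which this norm is finite. The \emph{translates} of $\phi$ are the differentials $g^*\phi=(\phi\circ g)(g')^2$ with $g\in\mathrm{Aut}(\D)$. To \emph{recentre} at $\zeta$ is to pull everything back by some $g$ with $g(0)=\zeta$. The subspace $B(G)$ consists of the $G$-invariant elements, and $B_0(G)$ of those for which $|\phi|_*$ tends to $0$ at infinity on $X$. A bounded sequence converges \emph{weakly} if it converges locally uniformly. Other topological terms refer to the norm.

A schlicht function is an injective meromorphic function on $\D$. Let $\Sch$ be the set of their Schwarzians $S_f$. Let $T^\kappa$ be the subset for which $f$ has a $\kappa$-quasiconformal extension to $\hat\C$, and put $T=\bigcup_\kappa T^\kappa$. We use the following facts \cite{Le,DE}.
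\begin{itemize}
\item $\|\phi\|\le 6$ on $\Sch$, and $T^3$ contains the closed unit ball of $B$.
\item $\Sch$ and $T^\kappa$ are weakly compact and invariant under translation.
\item Every point of $T$ has a neighbourhood contained in some $T^\kappa$.
\item The image of the Bers embedding is $T(G)=T\cap B(G)$.
\end{itemize}
Put $\Sch(G)=\Sch\cap B(G)$, and let $T_0(G)$ be the component of $0$ in $T\cap B_0(G)$.

A disc of radius $R$ has area $O(e^R)$. Hence every $\delta$-separated set $P\subset\D$ satisfies
\begin{equation}\label{orbit}
\sum_{p\in P,\ \dist(\zeta,p)\ge R}e^{-2\dist(\zeta,p)}\le C_\delta\, e^{-R}.
\end{equation}
In particular, the Poincar\'e series $\Theta_Gh=\sum_{g\in G}g^*h$ of a bounded holomorphic function $h$ lies in $B_0(G)$, and
\begin{equation}\label{theta}
|\Theta_Gh|_*(\zeta)\le C\|h\|_\infty\, e^{-\dist(\zeta,G0)},
\end{equation}
where $C$ depends only on a lower bound for the injectivity radius at $0$.

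\subsection{The Shape of the Bers Embedding}\label{shape}
Gehring \cite{Ge} showed that $\overline T\ne\Sch$, and Thurston \cite{Th} that $\Sch$ has isolated points. Krushkal and Toki used Thurston's theorem to prove that many Teichm\"uller spaces are not starlike; see \cite{Kr95,To} and the survey \cite{Kr16}. By Markovic \cite{Mar}, the Teichm\"uller space of a closed surface of genus at least two is not biholomorphic to a convex domain. Kuai, Liu, Pu and Wang \cite{KLPW} have recently excluded even one locally convex boundary point, for all bounded realizations in finite dimension at least two. Disconnected linear slices of quasi-Fuchsian space, in trace coordinates, are studied in \cite{KY}.

We state the known restriction in the generality needed later. Let $E\neq0$ be the dual of a separable complex Banach space $E_*$; the main example is $E=\C^n$. A \emph{polynomial} on $E$ is an element of the unital algebra of functions generated by $E_*$. A nonempty bounded set $K\subset E$ is \emph{polynomially convex} if for each $z\notin K$ some polynomial satisfies $|p(z)|>\sup_K|p|$. An \emph{affine embedding} is a map $\Phi(z)=\Phi(0)+\Lambda z$ from $E$ to $B$, where $\Lambda$ is complex linear, $\|\Lambda z\|$ is comparable to $\|z\|$, and each functional $z\mapsto(\Lambda z)(\zeta)$ belongs to $E_*$. For $E=\C^n$ this is just an injective affine map.

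\begin{prop}[cf.\ \cite{Zh,Sh}]\label{grunsky}
If $\Phi$ is an affine embedding, then $\Phi^{-1}(\Sch)$ is empty or polynomially convex.
\end{prop}
\begin{proof}
The set is bounded because $\Sch$ is. Let $f=\zeta+O(\zeta^3)$ solve $S_f=\phi$. The Grunsky coefficients $c_{jk}$ of $1/f(1/\zeta)$ are polynomials in the Taylor coefficients of $\phi$. The function $f$ is schlicht if and only if $|\sum\sqrt{jk}\,c_{jk}x_jx_k|\le1$ for all finitely supported unit vectors $x\in\ell^2$ \cite[Ch.~3]{Po}. For $\phi=\Phi(z)$ these are inequalities $|p(z)|\le1$ with $p$ a polynomial.
\end{proof}

\subsection{Critical Geodesics}
A \emph{solution} for $\phi\in B$ is a nonzero solution of $y''+\frac12\phi y=0$. Then $y_g=(y\circ g)(g')^{-1/2}$, defined up to sign, is a solution for $g^*\phi$. Put
$$N_y(\zeta)=\big(|y_g(0)|^2+|y_g'(0)|^2\big)^{1/2},\qquad g(0)=\zeta.$$
This does not depend on the choice of $g$, and $N_{y_g}=N_y\circ g$. By the differential equation, $\log N_y$ is Lipschitz for the hyperbolic metric, with a constant depending only on $\|\phi\|$. For each $\zeta$ the function $y\mapsto N_y(\zeta)$ is a Hermitian norm. All these norms have the same volume element, the modulus of the Wronskian.

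\begin{dfn}
A complete geodesic in $\D$ is \emph{critical} for $\phi$ if $N_y$ is bounded on it for some solution $y$. It is a \emph{loop} for $\phi=S_f\in\Sch$ if $f$ tends to one and the same point of $\hat\C$ at its two ends.
\end{dfn}

The following consequence of normality will be used repeatedly.
\begin{itemize}
\item[($*$)] Let $\phi_k$ be bounded, with solutions $y_k$. Suppose that $N_{y_k}\le1$ on geodesic segments whose lengths tend to infinity, and that $N_{y_k}\ge c>0$ at their midpoints. After recentring at the midpoints, a subsequence of $\phi_k$ converges weakly to a differential with a critical geodesic through $0$.
\end{itemize}

Write a schlicht function as a quotient $f=u/v$ of solutions with $u'v-uv'=1$. Up to scalars, the solutions are $y^w=u-wv$ for $w\in\C$, and $y^\infty=v$.

\begin{lemma}\label{limit}
Let $f$ be schlicht.
\begin{itemize}
\item[(a)] $(1-|\zeta|^2)|f'|/(1+|f|^2)\to0$ as $|\zeta|\to1$.
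\item[(b)] If $N_{y^w}$ is bounded on a geodesic ray, then $f\to w$ along the ray.
\end{itemize}
In particular critical geodesics are loops, and elements of $T$ have none.
\end{lemma}
\begin{proof}
Both assertions are unaffected by composing $f$ with a M\"obius map. For (a) take $f(0)=\infty$. Then $f$ has finite Dirichlet integral on $|\zeta|>\frac12$, and the mean value inequality applies. For (b) take $w=\infty$. Since $f'=v^{-2}$, we have $(1-|\zeta|^2)|f'|\ge N_v^{-2}\ge c>0$ on the ray. Now (a) gives $f\to\infty$.
\end{proof}

The next lemma is a converse. It uses the principle of Sacker and Sell \cite{SS} that the absence of bounded solutions implies exponential growth.

\begin{lemma}\label{criterion}
Let $\phi_k\in\Sch\setminus T$. Then suitable translates of a subsequence converge weakly to a differential with a critical geodesic.
\end{lemma}
\begin{proof}
By ($*$) it is enough to show that $\phi\in\Sch$ lies in $T$ if the following holds for some $R$: on every geodesic segment of length $2R$, the value of every $N_y$ at the midpoint is at most half its maximum.

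Consider any segment $[a,b]$, of length $l$ and with midpoint $x$. The maximum of $N_y$ on it is attained within distance $R$ of an endpoint. Applying the hypothesis repeatedly, we get
$$N_y(x)\le Ce^{-\theta l}\max\big(N_y(a),N_y(b)\big),\qquad\theta=\frac{\log2}{2R}.$$
Choose $f$ without poles, and put $\delta=(1-|\zeta|^2)|f'|$. By Koebe's theorem, $\delta$ is comparable to the Euclidean distance from $f(\zeta)$ to $\partial f(\D)$. Take $v=(f')^{-1/2}$ and $u=(f-f(a))v$. Bieberbach's bound for the second coefficient gives
$$N_v\le\sqrt5\,\delta^{-1/2},\qquad N_u\le|f-f(a)|N_v+\delta^{1/2}.$$
Moreover $N_u(x)N_v(x)\ge1$, and the larger of $\delta(a),\delta(b)$ is at most a constant times the sum of the smaller and $|f(a)-f(b)|$. Therefore
$$e^{2\theta l}\le C\Big(1+\frac{|f(a)-f(b)|}{\min(\delta(a),\delta(b))}\Big).$$
The quasihyperbolic distance between $f(a)$ and $f(b)$ is comparable to $l$. It is thus bounded by an affine function of the logarithm of the last bracket. By Gehring and Osgood \cite{GO}, this characterizes uniform domains. A simply connected uniform domain other than the plane is a quasidisc \cite{MS}. Hence $\phi\in T$.
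\end{proof}

Call $\phi\in B$ \emph{$(\kappa,\eta)$-good} if for every hyperbolic disc of radius $1/\eta$ there is $\psi\in T^\kappa$ with $|\phi-\psi|_*\le\eta$ on that disc.

\begin{cor}\label{connected}
\begin{itemize}
\item[(a)] Let $Y\subset B_0(G)$ be connected and meet $T_0(G)$. If no element of $Y$ has a critical geodesic, then $Y\subset T_0(G)$.
\item[(b)] For every $\kappa$ there is $\eta(\kappa)>0$ such that every connected set of $(\kappa,\eta(\kappa))$-good differentials containing $0$ lies in $T$.
\end{itemize}
\end{cor}
\begin{proof}
As $T$ is open and $\Sch$ is closed, it suffices to see that the sets miss $\Sch\setminus T$. A weak limit of translates of $\phi\in B_0(G)$ is either $0$ or a translate of $\phi$. A weak limit of $(\kappa,\eta_k)$-good differentials with $\eta_k\to0$ lies in $T^\kappa$. In both cases Lemma \ref{criterion} applies.
\end{proof}

We say that $\phi$ satisfies the \emph{maximum principle} with constant $C$ if
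$$\max_{[a,b]}N_y\le C\max\big(N_y(a),N_y(b)\big)$$
for all solutions and all geodesic segments.

\begin{lemma}\label{MP}
\begin{itemize}
\item[(a)] If $\phi\in\Sch$ satisfies the maximum principle, then all its loops are critical.
\item[(b)] Let $f_k=\zeta+O(\zeta^3)$ be schlicht. Suppose the $S_{f_k}$ tend weakly to $0$ and satisfy the maximum principle with a common constant. Then $\limsup_k\sup_\D|f_k|\le1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Consider a ray from $a$. For $b$ on it there is a solution with $N_y(b)\le N_y(a)=1$, because the two norms have the same volume element. Letting $b$ go to infinity, we obtain a solution with $N_y\le C$ on the ray. By Lemma \ref{limit}(b), the two halves of a loop give proportional solutions.

(b) We have $f_k\to\mathrm{id}$ locally uniformly. If the claim fails, there are $r>1$ and, along a subsequence, points $\zeta_k\to\partial\D$ with $w_k=f_k(\zeta_k)\to w$ and $|w_k|=r$. For large $k$, injectivity gives $|1/f_k|\le4$ on $|\zeta|>\frac12$. So by Cauchy's estimate, the solution $y_k=u_k-w_kv_k$ has
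$$N_{y_k}(\zeta_k)^2=(1-|\zeta_k|^2)|f_k'(\zeta_k)|\le8r^2,\qquad N_{y_k}(0)^2=1+r^2.$$
Thus the $N_{y_k}$ are uniformly bounded on $[0,\zeta_k]$. For the limit $y=\zeta-w$, the function $N_y$ is then bounded on a radius. This is false because $|w|>1$.
\end{proof}

\section{Cusps on the Bers Boundary}\label{cusps}
Let $\gamma_1,\dots,\gamma_m$ be disjoint simple closed geodesics on $X$, of lengths $\ell_\alpha$. Their lifts to $\D$ will be called \emph{axes}. For surfaces of finite type, the boundary points obtained by pinching such curves are classical \cite{Be70,Mas}, and the role of the horocyclic approach used below is well known \cite{Mc}. We need surfaces of infinite type and control in the norm of $B$, so we give direct proofs.

\subsection{Holonomy Along a Closed Geodesic}
Let $\gamma\in G$ generate the stabilizer of an axis $a$ over $\gamma_\alpha$, and let $\phi=S_f\in B(G)$. The operator $A:y\mapsto y_\gamma$ has determinant $1$. We choose its sign so that
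$$\tr A=2\cosh\mu,\qquad\re\mu\ge0,\quad|\operatorname{Im}\mu|\le\pi/2,$$
and write $\mu=\mu_\alpha(\phi)$. Then $f\circ\gamma=\chi\circ f$ for a M\"obius map $\chi$ with multiplier $e^{\pm2\mu}$. Near a zero of $\mu_\alpha$, the function $F_\alpha=\mu_\alpha^2$ is holomorphic in $\phi$.

\begin{lemma}[Bers' inequality, cf.\ \cite{Be70}]\label{bers}
If $\phi\in\Sch(G)$ and $\mu=\mu_\alpha(\phi)$ is nonzero and small enough in terms of $\ell_\alpha$, then $\re(1/\mu)\ge1/\ell_\alpha$.
\end{lemma}
\begin{proof}
The map $\chi$ has infinite order and acts discontinuously on $f(\D)$, so it is not elliptic. Hence $f$ embeds the annulus $\D/\langle\gamma\rangle$, of modulus $\pi/\ell_\alpha$, in the torus $\C/(2\pi i\mathbb Z+2\mu\mathbb Z)$. Up to sign, its core has period $\lambda\in2\mu+2\pi i\mathbb Z$. The length--area inequality gives $\pi/\ell_\alpha\le2\pi\re\lambda/|\lambda|^2$. For small $\mu$ this forces $\lambda=2\mu$.
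\end{proof}

We have $A+A^{-1}=2\cosh\mu$. If $\re\mu>0$, and by continuity also if $\mu=0$, this gives
\begin{equation}\label{rec}
A^ny=\frac{\sinh(k-n)\mu}{\sinh k\mu}\,y+\frac{\sinh n\mu}{\sinh k\mu}\,A^ky,\qquad0\le n\le k.
\end{equation}
In the same two cases,
\begin{equation}\label{rec2}
Ay=e^{-\mu}y\quad\text{if $(A^ny)_{n\ge0}$ is bounded.}
\end{equation}
Since $N_{A^ny}=N_y\circ\gamma^n$, the axis $a$ is not critical when $\re\mu>0$.

\begin{lemma}\label{excursion}
Let $\mu$ be real. Let $J$ be a closed geodesic segment or ray within distance $1$ of $a$, on which $N_y$ is bounded. Then $\sup_JN_y\le C\max_{\partial J}N_y$, where $C$ depends only on upper bounds for $\|\phi\|$ and $\ell_\alpha$.
\end{lemma}
\begin{proof}
The nearest point projection of $J$ to $a$ is monotone. So $J$ is followed, at distance at most $1+\ell_\alpha$, by consecutive points $\gamma^no$ of an orbit on $a$, the extreme ones being close to $\partial J$. Since $\log N_y$ is Lipschitz, it is enough to consider these points. For real $\mu$ the coefficients in \eqref{rec} and \eqref{rec2} lie in $[0,1]$.
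\end{proof}

\subsection{Construction of a Cusp}
\begin{prop}\label{cusp}
There is $\phi_0\in B_0(G)$, with $\mu_\alpha(\phi_0)=0$ for all $\alpha$, such that
\begin{itemize}
\item[(a)] every critical geodesic of $\phi_0$ is an axis;
\item[(b)] $\phi_0$ is the limit of a sequence in $T_0(G)$ along which all $\re(1/\mu_\alpha)$ tend to $+\infty$.
\end{itemize}
\end{prop}
\begin{proof}
We first work on a surface on which the curves are short, and then change the base point.

\emph{Step 1: an explicit path.} For a geodesic $a$, let $\omega_a$ be the differential which equals $1/(2\zeta^2)$ in the upper half-plane model with $a=i\mathbb R_+$. Then $|\omega_a|_*=2\cosh^{-2}\dist(\cdot,a)$. The differential $(1-s^2)\omega_a$ is the Schwarzian of $\zeta^s$ for $0<s\le1$, and of $\log\zeta$ for $s=0$. So it lies in $\Sch$, and its only possible loop is $a$.

Fix disjoint compact annuli about the $\gamma_\alpha$, and stretch them so that their moduli tend to infinity. This gives surfaces $X_j=\D/G_j$ and quasiconformal maps $X\to X_j$ which are conformal off the annuli. On $X_j$ the corresponding geodesics have lengths $l_\alpha\to0$. By the collar lemma, distinct axes of $G_j$ are at distance at least $2b_j$, where $b_j\to\infty$. For $c\in\C^m$ put
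$$\omega(c)=\sum_\alpha c_\alpha\sum_{a\text{ over }\gamma_\alpha}\omega_a .$$
Apply \eqref{orbit} to the feet of the perpendiculars from a point to the axes. We find that $\omega(c)\in B_0(G_j)$, and that the axes other than the nearest one contribute $O(|c|e^{-b_j})$.

Along an axis over $\gamma_\alpha$, in the strip coordinate given by arclength, the differential equation becomes $y''=qy$ with $q=\frac14(1-c_\alpha)+O(|c|e^{-b_j})$. Its monodromy has trace
$$\Delta_\alpha(c)=2+l_\alpha\int_0^{l_\alpha}q\,dx+O(l_\alpha^4).$$
So the holomorphic maps $c\mapsto\big(4l_\alpha^{-2}(\Delta_\alpha(c)-2)\big)_\alpha$ converge locally uniformly to $c\mapsto(1-c_\alpha)_\alpha$. Inverting them for large $j$, we get a path $c(s)$, $0\le s\le1$, with
$$\Delta_\alpha(c(s))=2\cosh(sl_\alpha/2),\qquad c(1)=0,$$
and $c_\alpha(s)\to1-s^2$ uniformly as $j\to\infty$. Put $\tilde\phi_s=\omega(c(s))$.

\emph{Step 2: for large $j$, all $\tilde\phi_s$ satisfy the maximum principle with constant $j$, and their critical geodesics are axes.} Otherwise, for infinitely many $j$, there are $s_j$, a solution $y_j$ and a set $I_j$ with the following properties. The set $I_j$ is a segment or a complete geodesic other than an axis, $\sup_{I_j}N_{y_j}=1$, and $N_{y_j}\le1/j$ on $\partial I_j$.

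The $1$-neighbourhoods of the axes are disjoint and convex. By Lemma \ref{excursion} there are therefore points $\zeta_j\in I_j$, at distance at least $1$ from all axes, at which $N_{y_j}$ is bounded below. Their distance from $\partial I_j$ tends to infinity. Recentre at $\zeta_j$ and apply ($*$). The limit has a critical geodesic through $0$. But the limit is either $0$ or $(1-s^2)\omega_a$ with $0\notin a$, a contradiction.

We now fix such a $j$. For $s>0$ the axes are not critical either, so $\tilde\phi_s\in T_0(G_j)$ by Corollary \ref{connected}(a). Hence $\tilde\phi_0\in\Sch$, and by Lemma \ref{MP}(a) all its loops are axes.

\emph{Step 3: back to $X$.} Let $h:\D\to\D$ be a $\kappa$-quasiconformal lift of $X\to X_j$, and let $\tilde f_s=\zeta+O(\zeta^3)$ have Schwarzian $\tilde\phi_s$. For $s>0$ let $w_s$ be the $\kappa$-quasiconformal homeomorphism of $\hat\C$, fixing $0,1,\infty$, whose Beltrami coefficient is that of $(\tilde f_s\circ h)^{-1}$ on $\tilde f_s(\D)$ and zero elsewhere. This coefficient is invariant under the holonomy group. So
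$$f_s=w_s\circ\tilde f_s\circ h$$
is schlicht and $\phi_s=S_{f_s}$ lies in $T(G)$. The passage from $\tilde\phi_s$ to $\phi_s$ is the usual change of base point, so $\phi_s$ is continuous for $0<s\le1$.

The map $w_s$ induces a $\kappa$-quasiconformal map from the marked torus with periods $(2\pi i,sl_\alpha)$ to one with periods $(2\pi i,\lambda)$. Here $e^\lambda$ is the new multiplier. Thus $\lambda$ is within hyperbolic distance $\log\kappa$ of $sl_\alpha$ in the right half-plane. For small $s$ we get
$$\mu_\alpha(\phi_s)=\lambda/2,\qquad\re\big(1/\mu_\alpha(\phi_s)\big)\ge2/(\kappa sl_\alpha).$$

\emph{Step 4: $|\phi_s|_*\to0$ at infinity on $X$, uniformly in $s$.} Take any $s_k\in(0,1]$, and points $\zeta_k$ whose projections leave every compact set. Recentre the source of $h$ at $\zeta_k$ and its target at $h(\zeta_k)$, and normalize as before. This gives maps $f_k=w_k\circ\tilde f_k\circ h_k$.

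The maps $h_k^{\pm1}$ fix $0$ and are conformal on discs exhausting $\D$. So a subsequence of $h_k$ tends to a rotation. The Schwarzians of the $\tilde f_k$ tend weakly to $0$. By Lemma \ref{MP}(b), the Beltrami coefficient of $w_k$ is supported in an annulus which shrinks to the unit circle. Hence $w_k\to\mathrm{id}$. Thus $f_k$ tends to a rotation and $S_{f_k}(0)\to0$, as claimed.

The same argument applies if we take $\tilde f=\mathrm{id}$ and multiply the Beltrami coefficient of $h$ by $t\in[0,1]$. This joins $0$ to $\phi_1$ in $T\cap B_0(G)$. So all $\phi_s$ lie in $T_0(G)$.

\emph{Step 5: the limit.} Along some sequence $s\to0$, the maps $w_s$ tend to a quasiconformal homeomorphism $w_0$. Let $\phi_0$ be the Schwarzian of $w_0\circ\tilde f_0\circ h$. Then $\phi_s\to\phi_0$ weakly, and in norm by Step 4. This proves (b), and $\mu_\alpha(\phi_0)=0$.

The image of a geodesic under $h$ stays at bounded distance from a geodesic. By Lemma \ref{limit}(a), this correspondence sends loops of $\phi_0$ to loops of $\tilde\phi_0$. It also matches the axes of the two groups. This proves (a).
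\end{proof}

\subsection{A Neighbourhood of the Cusp}
\begin{prop}\label{stable}
There are $\beta>0$ and a neighbourhood $\mathcal U$ of $\phi_0$ in $B_0(G)$ such that no $\phi\in\mathcal U$ with $\re(1/\mu_\alpha(\phi))>\beta$ for all $\alpha$ has a critical geodesic.
\end{prop}
\begin{proof}
Suppose that $\psi_j\to\phi_0$, that all $\re(1/\mu_\alpha(\psi_j))\to+\infty$, and that $c_j$ is critical for $\psi_j$, with solution $y_j$. Then $c_j$ is not an axis. Fix $\delta\in(0,1)$ such that the closed $\delta$-neighbourhoods of the axes are disjoint, and call them \emph{collars}. Let $\mathcal O$ be the complement of their interiors. Normalize so that $\sup_{c_j\cap\mathcal O}N_{y_j}=1$, and choose $\zeta_j\in c_j\cap\mathcal O$ with $N_{y_j}(\zeta_j)\ge\frac12$.

The projections of the $\zeta_j$ stay in a compact set, since otherwise ($*$) would give a critical geodesic for the zero differential. After applying elements of $G$, we may assume that $\zeta_j$, $c_j$ and $y_j$ converge. The limit geodesic $c$ is not an axis. The limit solution $y$ has $N_y\le1$ on the closure of the part of $c$ outside the collars. We show that $N_y$ is bounded on all of $c$, which contradicts Proposition \ref{cusp}(a).

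Lemma \ref{excursion} gives a uniform bound on the compact intervals in which $c$ meets collars. There remain at most two rays. Let $J$ be such a ray. It is asymptotic to an axis $a$; let $\gamma$ generate the stabilizer of $a$ and translate in the direction of $J$. The geodesics $c_j$ meet the collar of $a$ in intervals $J_j$ converging to $J$, and $N_{y_j}\le1$ on $\partial J_j$.

Write $A_j$ and $\mu_j$ for the data of $\gamma$ and $\psi_j$. If $J_j$ is a ray, then $A_jy_j=e^{-\mu_j}y_j$ by \eqref{rec2}. Otherwise $A_j^{k_j}y_j$ is bounded for some $k_j\to\infty$. Dropping the index $j$, we get from \eqref{rec}
$$Ay-y=(\cosh\mu-1-\sinh\mu\coth k\mu)\,y+\frac{\sinh\mu}{\sinh k\mu}\,A^ky.$$
If $|k\mu|\le1$ then $|\sinh k\mu|\ge|k\mu|/2$. If not, then $|\sinh k\mu|\ge k\re\mu\ge|\mu|\re(1/\mu)$. Hence $\mu/\sinh k\mu\to0$. As $|\coth|\le1+|\sinh|^{-1}$, both coefficients above tend to $0$.

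In either case $A_jy_j-y_j\to0$. So the limit satisfies $N_y\circ\gamma=N_y$, and $N_y$ is bounded on $J$.
\end{proof}

\section{Taylor Polynomials of Trace Functions}\label{jets}
\subsection{Approximation on Graphs}
We consider two kinds of graphs in $X$. Each has a distinguished arc $I$ and determines a simple closed geodesic.
\begin{itemize}
\item[(I)] A simple closed geodesic, with any subarc $I$.
\item[(II)] Two disjoint simple closed horocycles about different cusps, joined by a smooth simple arc $I$ which is otherwise disjoint from them. The geodesic is the one which surrounds the two cusps and $I$.
\end{itemize}

\begin{dfn}
A system of $m$ such graphs, with union $\Gamma$, is \emph{admissible} if the graphs are disjoint, their geodesics $\gamma_\alpha$ are disjoint, and every component of $X\setminus\Gamma$ adjacent to the interior of one of the arcs $I_\alpha$ has infinite area.
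\end{dfn}

For example, the core geodesic of an annulus is admissible.

\begin{lemma}\label{admissible}
If $G$ is infinitely generated, there are admissible systems for every $m$.
\end{lemma}
\begin{proof}
If the genus is infinite, take $m$ disjoint simple closed geodesics with connected complement. If there are infinitely many cusps, take $m$ graphs of type (II) on disjoint pairs of cusps. Otherwise the genus is finite, and infinitely many ends are not cusps. Take a compact connected subsurface containing all the genus, such that at least $m+2$ complementary components contain ends of this kind. These components have infinite area. Use the geodesics homotopic to the boundaries of $m$ of them.
\end{proof}

The next lemma is proved by the potential method of Bers \cite{Be65}. It is the place where infinite area is essential.

\begin{lemma}\label{runge}
Let $\Gamma$ be admissible, and let $\psi$ be a continuous quadratic differential along $\Gamma$, supported in the interiors of the arcs $I_\alpha$. Then $\psi$ is a uniform limit on $\Gamma$ of elements of $B_0(G)$.
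\end{lemma}
\begin{proof}
Let $\nu$ be a measure on $\Gamma$, with values dual to quadratic differentials, which annihilates $B_0(G)$. By the Hahn--Banach theorem we must show that $\nu$ vanishes on the interiors of the arcs. Its lift $\tilde\nu$ to $\D$ has finite mass, and $\int h\,d\tilde\nu=\nu(\Theta_Gh)=0$ for every bounded holomorphic $h$. Put
$$V(\zeta)=\int k(\zeta,t)\,d\tilde\nu(t),\qquad k(\zeta,t)=\frac{(1-|\zeta|^2)^3}{(t-\zeta)(1-\bar\zeta t)^3}.$$
We have $k(g\zeta,gt)g'(t)^2=g'(\zeta)k(\zeta,t)$, so $V$ is a locally integrable $G$-invariant vector field. Furthermore
$$\bar\partial V=-\pi\tilde\nu+3(1-|\zeta|^2)^2\int\frac{d\tilde\nu(t)}{(1-\bar\zeta t)^4}=-\pi\tilde\nu .$$
Away from the diagonal, the invariant size of $k$ is $O(e^{-2\dist(\zeta,t)})$. By \eqref{orbit}, the function $u=\log\big(|V|/(1-|\zeta|^2)\big)$ on $X$ tends to $-\infty$ at infinity.

Let $W$ be a component of $X\setminus\Gamma$ on which $V\not\equiv0$. There $V$ is holomorphic, so $\Delta u\ge1$ for the hyperbolic Laplacian. Let $\vartheta\ge0$ be a smooth function on $X$, equal to $0$ near $\Gamma$ and to $1$ outside a compact set. Put $u_R=\max(u,-R)$. Both $\vartheta\cdot(u_R+R)$ and $d\vartheta$ have compact support in $W$. Hence
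$$\int_{W\cap\{u>-R\}}\vartheta\;\le\;\int_W\vartheta\,\Delta u_R=\int_W(u_R+R)\,\Delta\vartheta=\int_Wu_R\,\Delta\vartheta .$$
The right side stays bounded as $R\to\infty$, because $u$ is locally integrable on $W$. So $W$ has finite area.

By admissibility, $V=0$ almost everywhere near each interior point of $I_\alpha$. Therefore $\nu=0$ there.
\end{proof}

\subsection{Prescribing Taylor Polynomials}
Fix an admissible system, and let $\phi_0$ be the cusp given by Proposition \ref{cusp} for its geodesics. The following theorem rests on a familiar idea from control theory: products of flows reach all directions spanned by iterated Lie brackets \cite{Ch}.

\begin{thm}\label{jetthm}
Let $P_1,\dots,P_m$ be polynomials on $\C^n$ of degree at most $d$, where $d\ge1$, without constant terms. There is a linear map $\Lambda:\C^n\to B_0(G)$ such that
$$F_\alpha(\phi_0+\Lambda z)=P_\alpha(z)+O(|z|^{d+1}),\qquad\alpha=1,\dots,m.$$
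\end{thm}
\begin{proof}
\emph{Step 1: the transfer matrix.} The holonomy of $\gamma_\alpha$ is computed by an ordinary differential equation along the $\alpha$-th graph. So $F_\alpha(\phi_0+\psi)$ is defined and holomorphic for small continuous quadratic differentials $\psi$ along $\Gamma$.

Let $u,v$ be solutions for $\phi_0$ with $uv'-u'v=1$. Along a lift of $I_\alpha$, write a fundamental matrix for $\phi_0+\psi$ as $\big(\begin{smallmatrix}u&v\\u'&v'\end{smallmatrix}\big)M$, starting with $M=1$. Then
$$dM=\psi\,\xi M\,d\zeta,\qquad\xi=\frac12\begin{pmatrix}uv&v^2\\-u^2&-uv\end{pmatrix}.$$
Since $u/v$ is injective, the values of $\xi$ at any three distinct points span $\mathfrak{sl}_2$.

Suppose $\psi$ is supported on the arcs, and let $M$ now denote the value at the end of $I_\alpha$. Up to sign, the holonomy is $AM$ for a graph of type (I), and $A_1M^{-1}A_2M$ for a graph of type (II). Here $A$ and $A_1,A_2$ are the holonomies of $\phi_0$ along the geodesic and the two horocycles. The differential of the trace at $M=1$ is
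$$x\mapsto\tr(xA),\qquad\text{respectively}\qquad x\mapsto\tr\big(x(A_1A_2-A_2A_1)\big).$$
The holonomy of a schlicht function is faithful. So $A\ne\pm1$ and $A_1A_2\ne A_2A_1$, and neither functional vanishes on $\mathfrak{sl}_2$. Thus $F_\alpha(\phi_0+\psi)=t_\alpha(M)$, where $t_\alpha$ is holomorphic near $1\in\mathrm{SL}_2$, with $t_\alpha(1)=0$ and $dt_\alpha(1)\ne0$.

\emph{Step 2: a unipotent group.} Let $\mathfrak m$ be the maximal ideal of the ring $\mathcal R=\C[z_1,\dots,z_n]/(z_1,\dots,z_n)^{d+1}$. Let $\mathcal N$ be the kernel of $\mathrm{SL}_2(\mathcal R)\to\mathrm{SL}_2(\C)$. This is a connected algebraic group with Lie algebra $\mathfrak{sl}_2\otimes\mathfrak m$. Since $[\mathfrak{sl}_2,\mathfrak{sl}_2]=\mathfrak{sl}_2$, the Lie algebra is generated by its part of degree one. The germ $t_\alpha$ induces a polynomial map $\mathcal N\to\mathfrak m$ which is a submersion at $1$.

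Put $r=3\dim\mathcal N$. Choose distinct interior points $x_1,\dots,x_{2r}$ in order along the lift of $I_\alpha$. For linear forms $l_k$ on $\C^n$ put
$$\Pi_k(l_1,\dots,l_k)=e^{l_k\xi(x_k)}\cdots e^{l_1\xi(x_1)}\in\mathcal N.$$
The Zariski closures $Z_k$ of the images are irreducible and increase with $k$. Suppose $Z_{k+3}=Z_k$. Then the stabilizer of $Z_k$ under left multiplication contains all $e^{l\xi(x)}$ for three distinct points $x$, so it is all of $\mathcal N$. Hence the dimension grows every three steps until $\mathcal N$ is reached, and $\Pi_r$ is dominant.

The same holds for the product $\Pi'$ of the last $r$ factors. Each of the two maps attains a dense Zariski open set of values at points where it is a submersion. Choose such a value of $\Pi_r$ whose inverse is such a value of $\Pi'$. Then $\Pi_{2r}=\Pi'\cdot\Pi_r$ takes the value $1$ at a point where it is a submersion. So $t_\alpha\circ\Pi_{2r}$ has a zero at which it is a submersion.

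\emph{Step 3: perturbation.} Given continuous differentials $\psi_{\alpha k}$ along $\Gamma$, for $1\le\alpha\le m$ and $1\le k\le2r$, define a map $\mathcal J$ with values in $\mathfrak m^{\oplus m}$. It sends a family of linear forms $(l_{\alpha k})$ to the Taylor polynomial of degree $d$ of
$$z\mapsto(F_1,\dots,F_m)\Big(\phi_0+\sum l_{\alpha k}(z)\psi_{\alpha k}\Big).$$
This is a polynomial map, and it depends continuously on the $\psi_{\alpha k}$ in the uniform norm on $\Gamma$.

Let the $\psi_{\alpha k}\,d\zeta$ be probability densities concentrating at the points chosen in Step 2. Then $\mathcal J$ converges locally uniformly to the product of the $m$ maps $t_\alpha\circ\Pi_{2r}$. A zero at which a holomorphic map is a submersion persists under small perturbations. So $\mathcal J$ has such a zero for some continuous $\psi_{\alpha k}$, and then, by Lemma \ref{runge}, for some $\psi_{\alpha k}\in B_0(G)$.

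For this last choice, the image of $\mathcal J$ contains a neighbourhood of $0$. The image is also invariant under the substitutions $z\mapsto tz$, $t\in\C^*$. So $\mathcal J$ is onto.
\end{proof}

\section{Affine Sections}\label{sections}
\subsection{Separating Two Sets}
Let $K\subset E$ be bounded. We say that a bounded set $C$ is \emph{separated} from $K$ if some polynomial satisfies $|p|\le1$ on $K$ and $|p-3|\le1$ on $C$. If $K$ is polynomially convex and $z\notin K$, there is $p$ with $|p|\le1$ on $K$ and $p(z)=3$. So all bounded subsets of some weak-$*$ neighbourhood of $z$ are separated from $K$.

\begin{prop}\label{block}
Fix an admissible system of $m$ graphs on $X$, with cusp $\phi_0$. Let $C_1,\dots,C_m$ be separated from $K$. There is an affine map $\Psi:E\to B_0(G)$, depending on finitely many functionals from $E_*$, such that for all small $\eps>0$
$$\phi_0+\eps\Psi(K)\subset T_0(G),\qquad\big(\phi_0+\eps\Psi(C_\alpha)\big)\cap\Sch=\emptyset\quad(1\le\alpha\le m).$$
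\end{prop}
\begin{proof}
By Theorem \ref{jetthm} with $d=1$, the map $F=(F_1,\dots,F_m)$ on $B_0(G)$ is a submersion at $\phi_0$. So in Proposition \ref{stable} we may take $\mathcal U$ to be a product of a polydisc and a ball, in coordinates in which $F$ is the first projection. We may also take $\beta$ so large that the polydisc contains $\Sigma^m$, where $\Sigma=\{\mu^2:\re(1/\mu)>\beta\}$. Then $\mathcal U\cap F^{-1}(\Sigma^m)$ is connected, and it meets $T_0(G)$ by Proposition \ref{cusp}(b). By Corollary \ref{connected}(a),
\begin{equation}\label{inside}
\mathcal U\cap F^{-1}(\Sigma^m)\subset T_0(G).
\end{equation}

Runge's theorem for two disjoint closed discs gives polynomials $q_\alpha$ on $E$ with
$$\re q_\alpha\ge\beta+1\ \text{ on }K,\qquad|q_\alpha|\le\frac1{2\ell_\alpha}\ \text{ on }C_\alpha .$$
They depend on finitely many functionals $z=(z_1,\dots,z_n)$. Choose $k\ge1$ with $3k\ge\deg q_\alpha$ for all $\alpha$. Apply Theorem \ref{jetthm}, with $d=3k$, to
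$$P_\alpha(z_0,z)=-z_0^{2k}-2i\,z_0^{3k}q_\alpha(z/z_0),$$
and put $\Psi(z)=\Lambda(1,z)$. Uniformly on bounded sets,
$$F_\alpha(\phi_0+\eps\Psi(z))=-\eps^{2k}\big(1+2i\eps^kq_\alpha(z)+O(\eps^{k+1})\big).$$
Consequently
$$1/\mu_\alpha=\pm\big(i\eps^{-k}+q_\alpha(z)+O(\eps)\big).$$
For $z\in K$ we can apply \eqref{inside}. For $z\in C_\alpha$ the inequality of Lemma \ref{bers} fails.
\end{proof}

\subsection{Approximate Sections}
Fix $K\subset U\subset\C^n$ as in Theorem \ref{main2}. We say that $G$ \emph{realizes} $(K,U)$ if there is an injective affine map $\Phi:\C^n\to B_0(G)$ with $\Phi(K)\subset T_0(G)$ and $\Phi^{-1}(\Sch)\subset U$.

\begin{prop}\label{inftype}
Every infinitely generated $G$ realizes $(K,U)$.
\end{prop}
\begin{proof}
Use the maximum norm on $\C^n$. Choose $c>0$ with $nc|z|\le1$ on $K$, and put $R=30/c$. The set $\{|z|\le R\}\setminus U$ is a finite union of compact sets $C_\alpha$ separated from $K$. Lemma \ref{admissible} and Proposition \ref{block} give an affine map $\Phi_1$ with $\Phi_1(K)\subset T_0(G)$, with all $\Phi_1(C_\alpha)$ disjoint from $\Sch$, and with $\|\Phi_1(z)\|\le7+c|z|/2$. We add a linear term, concentrated far away, to exclude large $z$.

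Let $W\subset X$ be compact and $\eta>0$. By equicontinuity, the elements of $B_0(G)$ which vanish on a sufficiently dense finite subset of $W$ satisfy $|\psi|_*\le\eta\|\psi\|$ on $W$. By Lemma \ref{runge}, $B_0(G)$ has infinite dimension, so these elements include an $n$-dimensional subspace $\mathcal V$. An Auerbach basis gives a linear map $\Lambda:\C^n\to\mathcal V$ with $c|z|\le\|\Lambda z\|\le nc|z|$.

Put $\Phi=\Phi_1+\Lambda$. It is injective, and $\|\Phi(z)\|>6$ for $|z|>R$. If $W$ is large and $\eta$ small, the sets $\Phi(C_\alpha)$ still miss $\Sch$, because $\Sch$ is weakly closed.

Choose a compact connected set $Y\subset T_0(G)$ containing $0$ and $\Phi_1(K)$. Then $Y\subset T^\kappa$ for some $\kappa\ge3$. Outside some compact set $W_0$, all $\psi\in Y$ satisfy $|\psi|_*\le\eta(\kappa)$. Take $\eta\le\eta(\kappa)$, and let $W$ contain the $2/\eta(\kappa)$-neighbourhood of $W_0$. Consider the sums $\psi+\psi'$ with $\psi\in Y$, $\psi'\in\mathcal V$ and $\|\psi'\|\le1$. On each disc of radius $1/\eta(\kappa)$, one of the two terms has size at most $\eta(\kappa)$. So the sums are $(\kappa,\eta(\kappa))$-good. They form a connected set, and Corollary \ref{connected}(b) gives $\Phi(K)\subset T_0(G)$.
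\end{proof}

To reach other groups we move differentials by Poincar\'e series, a device also used in the work on starlikeness \cite{Kr95,Kr16}. We write $G_k\to L$ for geometric convergence of Fuchsian groups, with the injectivity radii at $0$ bounded below.

\begin{lemma}\label{transplant}
Let $G_k\to L$. Let $H=L$, or let $H$ be any Fuchsian group if $L$ is trivial. There are numbers $\eps_k\to0$, radii $\varrho_k\to\infty$ growing as slowly as we please, and linear maps $\tau_k:B_0(H)\to B_0(G_k)$ such that, for large $k$:
\begin{itemize}
\item[(a)] $\|\tau_k\|\le4$, and $\tau_k\phi\to\phi$ weakly for each $\phi$;
\item[(b)] $|\tau_k\phi|_*\le\eps_k\|\phi\|$ at all points at distance at least $\varrho_k$ from $G_k0$;
\item[(c)] for each compact $Y\subset T_0(H)$ there is $\kappa$ such that, for every $\eta$, all elements of $\tau_k(Y)$ are $(\kappa,\eta)$-good once $k$ is large.
\end{itemize}
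\end{lemma}
\begin{proof}
We first define bounded operators $R_j:B_0(H)\to H^\infty(\D)$. If $L$ is trivial, put $R_j\phi(\zeta)=r_j^2\phi(r_j\zeta)$ with $r_j\uparrow1$. This operator preserves each $T^\kappa$ and does not increase $\|\phi\|$. Otherwise let $\mathcal F_j$ be the part of the Dirichlet polygon of $L$ within distance $j$ of $0$, and put
$$R_j\phi(\zeta)=\frac3\pi\int_{\mathcal F_j}\frac{(1-|t|^2)^2\phi(t)}{(1-\zeta\bar t)^4}\,d^2t .$$
Then $\Theta_LR_j\phi$ is the Bergman projection of $\phi$ cut off to $L\mathcal F_j$. This projection has norm at most $3$ and fixes $B$ \cite{Kra}. Hence $\Theta_LR_j\phi\to\phi$ in norm.

In both cases $Q_j=\Theta_LR_j$ has norm at most $3$, and $Q_j\phi\to\phi$ weakly. Also, for compact $Y\subset T_0(H)$ there is $\kappa$ with $Q_j(Y)\subset T^\kappa$ for all large $j$.

By \eqref{orbit}, $\Theta_{G_k}h\to\Theta_Lh$ locally uniformly, and uniformly for $\|h\|_\infty\le1$. The constant in \eqref{theta} does not depend on $k$. Let $\varrho_k\to\infty$ slowly, let $j(k)\to\infty$ more slowly still, and put $\tau_k=\Theta_{G_k}R_{j(k)}$. Then for suitable $\eps_k\to0$ we have (b), and also $|\tau_k\phi-Q_{j(k)}\phi|_*\le\eps_k\|\phi\|$ within distance $2\varrho_k$ of $0$. These two estimates and the $G_k$-invariance give (a) and (c).
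\end{proof}

\begin{thm}\label{approx}
Every Fuchsian group of infinite coarea realizes $(K,U)$. If $G_k\to L$ and $L$ has infinite coarea, then $G_k$ realizes $(K,U)$ for all large $k$.
\end{thm}
\begin{proof}
In the situation of Lemma \ref{transplant}, suppose that $H$ realizes $(K,U)$ by a map $\Phi$. We claim that $\tau_k\Phi$ works for $G_k$ when $k$ is large. Apply (c) and Corollary \ref{connected}(b) to a compact connected set in $T_0(H)$ containing $0$ and $\Phi(K)$. This gives $\tau_k\Phi(K)\subset T_0(G_k)$. By (a), the linear parts of $\tau_k\Phi$ are uniformly bounded below. So the sets $(\tau_k\Phi)^{-1}(\Sch)$ are uniformly bounded. Their accumulation points lie in $\Phi^{-1}(\Sch)\subset U$, and the claim follows.

A finitely generated group of infinite coarea is of the second kind, so it has conjugates converging to the trivial group. Taking $H$ infinitely generated, we obtain the first assertion from Proposition \ref{inftype}. The second follows with $H=L$.
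\end{proof}

\begin{lemma}\label{systole}
Let $X_k$ be surfaces of systole at least $\eps$, whose areas are infinite or tend to infinity. Choose base points outside the cusp neighbourhoods of area $1$. Then a subsequence converges geometrically to a surface of infinite area.
\end{lemma}
\begin{proof}
The injectivity radii at the base points are bounded below, so a subsequence converges. Suppose the limit has finite area, and cut off its cusps along horocycles shorter than $\eps$. For large $k$ the remaining compact piece embeds almost isometrically in $X_k$. Its boundary curves are essential and shorter than $\eps$, so they surround cusps of $X_k$. Then $X_k$ has the same area as the limit, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Case (i) is part of Theorem \ref{approx}. If (ii) failed, there would be counterexamples whose areas tend to infinity. This contradicts Lemma \ref{systole} and Theorem \ref{approx}.
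\end{proof}

\subsection{Exact Sections}
\begin{dfn}
The group $G$ is \emph{ample} if there are points $x_k$ leaving every compact subset of $X$ such that $(X,x_k)$ converges geometrically to a surface of infinite area.
\end{dfn}

Groups of the second kind, including the trivial group, are ample, with the disc as a limit. Groups of infinite coarea and positive systole are ample by Lemma \ref{systole}, since the complement of the cusp neighbourhoods has infinite area. So the next theorem contains Theorem \ref{main1}.

\begin{thm}\label{exact}
Let $G$ be ample. For a nonempty set $K\subset E$ the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is polynomially convex.
\item[(ii)] $K=\Phi^{-1}(\Sch(G))$ for some affine embedding $\Phi:E\to B(G)$.
\item[(iii)] $K=\Phi^{-1}(\Sch(G))=\Phi^{-1}(\partial T(G))$ for some affine embedding $\Phi:E\to B(G)$.
\end{itemize}
\end{thm}
\begin{proof}
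By Proposition \ref{grunsky}, we only have to show that (i) implies (iii). We place infinitely many maps from Proposition \ref{block} far apart on $X$.

\emph{Step 1: the sites.} Let $g_k(0)$ lie over $x_k$, with $G_k=g_k^{-1}Gg_k\to L$. If $L$ is infinitely generated, put $H=L$. Otherwise $L$ is of the second kind, and we can choose the $x_k$ anew so that $L$ is trivial. In that case let $H$ be a hyperbolic cyclic group. Either way, $\D/H$ carries an admissible graph. Let $\phi_0\in B_0(H)$ be its cusp. Note that $\phi_0\notin T$, because a hyperbolic element has parabolic holonomy.

Put $\sigma_k=(g_k^{-1})^*\tau_k:B_0(H)\to B_0(G)$, and let $D_k\subset X$ be the ball of radius $\varrho_k$ about $x_k$. Let $\varrho_k$ grow slowly, and pass to a subsequence. We can then assume that $\sum\eps_k\le1$, and that $D_k$ has distance at least $k$ from a base point and from all earlier balls. For a bounded sequence $\chi_k\in B_0(H)$, the series $\sum\sigma_k\chi_k$ converges locally uniformly, and
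\begin{equation}\label{sum}
\Big\|\sum\sigma_k\chi_k\Big\|\le5\sup\|\chi_k\|.
\end{equation}

\emph{Step 2: gluing.} Let $Y\subset T_0(G)$ and $Y'\subset T_0(H)$ be compact, with $0\in Y'$. We claim that there is $k_0=k_0(Y,Y')$ such that
\begin{equation}\label{glue}
\psi+\sum_{k\ge k_0}\sigma_k\chi_k\in T(G)\qquad\text{for all }\psi\in Y,\ \chi_k\in Y',
\end{equation}
and that the sum lies in $T_0(G)$ if only finitely many $\chi_k$ are nonzero.

Cover $Y'$ by finitely many closed balls contained in $T_0(H)$. Join the points of $Y'$ to the centres by segments, and the centres to $0$ by polygons. Do the same for $Y$. In the enlarged compact sets, every point is joined to $0$ by a path of bounded length. By \eqref{sum}, the sums in \eqref{glue} then form a connected set containing $0$, and so do the finite sums.

Choose $\kappa$ with $Y\subset T^\kappa$, as in Lemma \ref{transplant}(c) for $Y'$, and put $\eta=\eta(\kappa)$. For large $k_0$, the projection of a disc of radius $1/\eta$ meets at most one $D_k$ with $k\ge k_0$. If it meets none, the sum is within $\eta$ of $\psi$ on the disc. If it meets $D_k$, the sum is within $\eta/2$ of $\sigma_k\chi_k$ on the disc, and $\sigma_k\chi_k$ is $(\kappa,\eta/2)$-good. Corollary \ref{connected}(b) proves the claim.

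\emph{Step 3: the terms.} Closed balls of $E$ are weak-$*$ compact and metrizable. So $E\setminus K$ is a countable union of weak-$*$ compact sets $C_1,C_3,C_5,\dots$, each separated from $K$. For odd $j$, Proposition \ref{block} gives an affine map $\Phi_j:E\to B_0(H)$ with
$$\Phi_j(K)\subset T_0(H),\qquad\Phi_j(C_j)\cap\Sch=\emptyset,\qquad\|\Phi_j(z)-\phi_0\|\le(1+\|z\|)/j.$$
The terms with even $j$ serve to make $\Phi$ an embedding. Put $r=\sup_K\|z\|$, and fix a nonzero $\chi\in B_0(H)$ with $r\|\chi\|\le1$. Let $e_2,e_4,\dots$ be unit vectors in $E_*$ such that every tail of the sequence is dense in the unit sphere. For even $j$ put $\Phi_j(z)=e_j(z)\chi$. Each $\Phi_j$ depends on finitely many functionals from $E_*$, so it maps weak-$*$ compact sets to compact sets.

Finally choose $\theta_j\in T_0(H)$ with $\theta_j\to\phi_0$, and put
$$Y_j'=\Phi_j(K)\cup\{\theta_j\}\cup\{t\chi:|t|\le r\}.$$

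\emph{Step 4: the sum.} We choose $k_1<k_2<\dots$ inductively, and put
$$\Psi_0=0,\qquad\Psi_j=\Psi_{j-1}+\sigma_{k_j}\Phi_j,\qquad\Phi=\sum_j\sigma_{k_j}\Phi_j .$$
First, we require $k_j\ge k_0(\Psi_{j-1}(K),Y'_j)$. By Step 2 this keeps $\Psi_j(K)$ in $T_0(G)$.

Second, for prescribed numbers $\eta_j\to0$, we require that for all $z\in E$
\begin{equation}\label{close}
|g_{k_j}^*\Phi(z)-\Phi_j(z)|_*\le\eta_j(1+\|z\|)\quad\text{within distance $1/\eta_j$ of $0$.}
\end{equation}
This holds for all large $k_j$, whatever the later choices are. Indeed, the finitely many coefficients of $\Psi_{j-1}$ lie in $B_0(G)$. Lemma \ref{transplant}(a) applies to those of $\Phi_j$. The later terms contribute at most $C(1+\|z\|)\sum_{k>k_j}\eps_k$ on $D_{k_j}$.

For odd $j$ we take $\eta_j$ so small that \eqref{close} implies $\Phi(C_j)\cap\Sch=\emptyset$. This is possible because $\Phi_j(C_j)$ is compact and $\Sch$ is weakly closed. Thus $\Phi^{-1}(\Sch)\subset K$.

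\emph{Step 5: verification.} The linear part $\Lambda$ of $\Phi$ is bounded by \eqref{sum}. Each functional $z\mapsto(\Lambda z)(\zeta)$ is the sum of a norm convergent series in $E_*$. From \eqref{close} for even $j$ we get $\|\Lambda z\|\ge\|\chi\|\,\|z\|$. So $\Phi$ is an affine embedding.

Let $z\in K$ and $j\ge1$. In the series for $\Phi(z)$, replace $\Phi_l(z)$ by $\theta_j$ for all odd $l\ge j$. The result lies in $T(G)$, by \eqref{glue} and the choice of $k_j$. By \eqref{sum}, its distance from $\Phi(z)$ is at most
$$5\big(\|\theta_j-\phi_0\|+(1+r)/j\big),$$
which tends to $0$. Hence $\Phi(z)\in\overline{T(G)}$.

Finally, by \eqref{close} for odd $j$, translates of $\Phi(z)$ converge weakly to $\phi_0\notin T$. So $\Phi(z)$ lies in no $T^\kappa$. Therefore $\Phi(K)\subset\partial T(G)$, and (iii) follows.
\end{proof}

\begin{cor}
Let $G$ be ample.
\begin{itemize}
\item[(a)] Every nonempty compact metric space is homeomorphic to the intersection of $\overline{T(G)}$ with a closed affine subspace of $B(G)$.
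\item[(b)] There is an affine embedding $\Phi:B\to B(G)$ with $\Sch=\Phi^{-1}\big(\overline{T(G)}\big)$.
\end{itemize}
\end{cor}
\begin{proof}
(a) Embed the space in the real part of $\ell^2$. A point outside the image remains outside after some finite coordinate projection. Compact subsets of $\mathbb R^n$ are polynomially convex in $\C^n$, so the image is polynomially convex.

(b) The space $B$ is dual to the separable space of integrable quadratic differentials on the disc \cite{Kra}. By Proposition \ref{grunsky}, $\Sch$ is polynomially convex.
\end{proof}

So although $\overline T$ is a proper subset of $\Sch$, it has an affine section which is a copy of all of $\Sch$, Thurston's isolated points included.

\subsection{Further Remarks and Questions}
Take $K$ in Theorem \ref{main2} to be a finite subset of $\C$, and $U$ a union of disjoint discs about its points. We see that complex lines meet the Bers embeddings in arbitrarily many components. We have no estimate for the dimension needed in case (ii), since the proof uses compactness. Three further points are left open.

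\subsubsection{Degenerating surfaces}
The proof of Theorem \ref{exact} repeats one construction at infinitely many places with comparable geometry. It does not apply, for instance, to a chain of pairs of pants whose cuff lengths tend to zero. For such a surface we have only Theorem \ref{main2}(i).

\begin{ex}
Does Theorem \ref{exact} hold for every group of infinite coarea? Can the bound on the systole be dropped from Theorem \ref{main2}(ii)?
\end{ex}

\subsubsection{Sections of the open domain}
The exact sections constructed here lie in the Bers boundary. Sections of $T(G)$ itself are prescribed only approximately.

\begin{ex}
Which open subsets of $\C^n$ are affine sections of $T$? Is every bounded Jordan domain a section by a complex line?
\end{ex}

\subsubsection{Sections of the closure}
Proposition \ref{grunsky} concerns $\Sch$. It says nothing about sections of $\overline T$ by affine subspaces which also meet $\Sch\setminus\overline T$.

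\begin{ex}
Is every nonempty finite-dimensional affine section of $\overline T$ polynomially convex?
\end{ex}

\begin{thebibliography}{99}
\bibitem{Be65} L.~Bers, \emph{An approximation theorem}, J. Analyse Math. 14 (1965), 1--4.
\bibitem{Be70} L.~Bers, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups I}, Ann. of Math. 91 (1970), 570--600.
\bibitem{Bu} G.~Buss, \emph{Higher Bers maps}, arXiv preprint, December 2008.
\bibitem{Ch} W.-L.~Chow, \emph{\"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung}, Math. Ann. 117 (1939), 98--105.
\bibitem{DE} A.~Douady and C.~J.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986), 23--48.
\bibitem{Ge} F.~W.~Gehring, \emph{Spirals and the universal Teichm\"uller space}, Acta Math. 141 (1978), 99--113.
\bibitem{GO} F.~W.~Gehring and B.~G.~Osgood, \emph{Uniform domains and the quasi-hyperbolic metric}, J. Analyse Math. 36 (1979), 50--74.
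\bibitem{KY} Y.~Komori and Y.~Yamashita, \emph{Linear slices of the quasifuchsian space of punctured tori}, arXiv:1111.3407.
\bibitem{Kra} I.~Kra, \emph{Automorphic Forms and Kleinian Groups}, Benjamin, 1972.
\bibitem{Kr95} S.~L.~Krushkal, \emph{Teichm\"uller spaces are not starlike}, Ann. Acad. Sci. Fenn. Ser. A I Math. 20 (1995), 167--173.
\bibitem{Kr16} S.~L.~Krushkal, \emph{Complex rigidity of Teichm\"uller spaces}, arXiv:1612.06818.
\bibitem{KLPW} L.~Kuai, J.~Liu, X.~Pu and L.~Wang, \emph{Local nonconvexity of bounded realizations of Teichm\"uller spaces}, arXiv:2612.20983.
\bibitem{Le} O.~Lehto, \emph{Univalent Functions and Teichm\"uller Spaces}, Springer, 1987.
\bibitem{Mar} V.~Markovic, \emph{Carath\'eodory's metrics on Teichm\"uller spaces and L-shaped pillowcases}, Duke Math. J. 167 (2018), 497--535.
\bibitem{MS} O.~Martio and J.~Sarvas, \emph{Injectivity theorems in plane and space}, Ann. Acad. Sci. Fenn. Ser. A I Math. 4 (1979), 383--401.
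\bibitem{Mas} B.~Maskit, \emph{On boundaries of Teichm\"uller spaces and on Kleinian groups II}, Ann. of Math. 91 (1970), 607--639.
\bibitem{Mc} C.~T.~McMullen, \emph{Hausdorff dimension and conformal dynamics I: Strong convergence of Kleinian groups}, J. Differential Geom. 51 (1999), 471--515.
\bibitem{Po} Ch.~Pommerenke, \emph{Univalent Functions}, Vandenhoeck \& Ruprecht, 1975.
\bibitem{SS} R.~J.~Sacker and G.~R.~Sell, \emph{Existence of dichotomies and invariant splittings for linear differential systems I}, J. Differential Equations 15 (1974), 429--458.
\bibitem{Sh} H.~Shiga, \emph{On analytic and geometric properties of Teichm\"uller spaces}, J. Math. Kyoto Univ. 24 (1984), 441--452.
\bibitem{Th} W.~P.~Thurston, \emph{Zippers and univalent functions}, in: The Bieberbach Conjecture, Math. Surveys Monogr. 21, Amer. Math. Soc., 1986, 185--197.
\bibitem{To} M.~Toki, \emph{On non-starlikeness of Teichm\"uller spaces}, Proc. Japan Acad. Ser. A 69 (1993), 58--60.
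\bibitem{Zh} I.~V.~Zhuravlev, \emph{Univalent functions and Teichm\"uller spaces}, Soviet Math. Dokl. 21 (1980), 252--255.
\end{thebibliography}

\end{document}
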